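\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rema}[equation]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}

\begin{document}
\title[Steiner triple systems with a prescribed group]
{Sharp bounds for Steiner triple systems with a prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a Steiner triple system on $v\ge7$ points. Whenever $u>4v^2-3$ and $u\equiv1$ or $3$ (mod~6), $V$ is an invariant subsystem of a Steiner triple system $U$ on $u$ points for which restriction is an isomorphism $\Aut U\to\Aut V$. For infinitely many $V$ this fails at $u=4v^2-3$. Every finite group $G$ is the full automorphism group of a Steiner triple system of each possible order $u\ge56|G|$. For groups with few involutions $56$ can be replaced by $6+o(1)$, and $6$ cannot be lowered.
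\end{abstract}

\maketitle

\section{Introduction}

Doyen and Kantor \cite{DK}, building on work of Mendelsohn \cite{Me}, showed that a finite group $G$ is the automorphism group of a Steiner triple system (STS) of every sufficiently large admissible order. Here the \emph{order} is the number of points, and a positive integer is \emph{admissible} if it is $\equiv1$ or $3$ (mod~6). How large must the order be? Their threshold is $2^{O(|G|)}$, and they suggested that a polynomial in $|G|$ should suffice. We show that a linear function does.

\begin{theorem}\label{groups}
Let $G$ be a finite group.
\begin{itemize}
\item[(i)] For each admissible $u\ge56|G|$, some STS $U$ of order $u$ has $\Aut U\cong G$.
\item[(ii)] For each $\varepsilon>0$ there is an $\eta>0$, independent of $G$, such that $56$ can be replaced by $6+\varepsilon$ if $g^2=1$ has at most $\eta|G|$ solutions in $G$.
\item[(iii)] If $|G|$ is a prime $\equiv1\pmod 6$, then $G$ does not act faithfully on any STS of the admissible order $6|G|-3$.
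\end{itemize}
\end{theorem}

Thus $6$ is the correct asymptotic constant for the class of groups of odd order, and for the class of cyclic groups. We have not determined the constant for the class of all groups.

The main theorem of \cite{DK} embeds a given STS of order $v$ into STSs of all large admissible orders without changing its automorphism group. The threshold obtained there is $O(v^{175})$. Our main theorem replaces it by one that is attained infinitely often.

\begin{theorem}\label{main}
Let $V$ be an STS of order $v\ge7$.
\begin{itemize}
\item[(i)] For each admissible $u>4v^2-3$, some STS $U$ of order $u$ contains $V$ as an $\Aut U$-invariant subsystem in such a way that restriction to $V$ is an isomorphism $\Aut U\to\Aut V$.
\item[(ii)] If $V=PG(m-1,2)$ for a prime $m\ge37$, then $4v^2-3$ is admissible, and $\Aut V$ does not act faithfully on any STS of that order.
\end{itemize}
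\end{theorem}

The closest earlier result apart from \cite{DK} is due to Cameron \cite{Ca}. He asked only that the automorphisms of $V$ extend to $U$, and achieved this for admissible $u>6v^2$. Part (i) has a smaller bound as well as a stronger conclusion.

Like \cite{Ca,DK}, we prove Theorem~\ref{main}(i) with Moore's construction \cite{Mo}. From \cite{DK} we also take the plan for finding $\Aut U$: recover certain subsystems $Y_p$, deduce that an automorphism is given by affine maps of a cyclic group, and exclude those maps by a suitable labeling. In \cite{DK} the $Y_p$ are recovered from projective geometry, and the ingredients have to be greatly enlarged to supply that geometry. Here the labeling itself makes the $Y_p$ recognizable (Lemma~\ref{labeling} and Proposition~\ref{recognize}), so nothing is enlarged.

Theorem~\ref{groups} needs a different construction, in which $G$ fixes a large subsystem pointwise and is semiregular elsewhere. The case of a single regular orbit is that of the pyramidal systems studied in \cite{BRT,CTZ}. We use several orbits, Bose's pure and mixed differences \cite{Bo}, and the $1$-factorization method of Stern and Lenz \cite{SL}. Part (ii) also uses matchings in hypergraphs of orbits, as Chee \cite{Ch} does to obtain nearly optimal $G$-invariant packings under the same condition on involutions. We have to complete such packings exactly, and then exclude extra automorphisms.

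There is also a version for partial systems $V$, in which a pair of points may lie in no triple. Such a $V$ is a \emph{subsystem} of $U$ if its triples are exactly the triples of $U$ inside its point set. Cameron \cite{Ca} found exponential upper and lower bounds for the problem of extending automorphisms. Doyen and Kantor controlled the full group, by way of an STS of order $2^{n(4n+3)}-1$ when $|V|=n$. A single exponential is enough:

\begin{theorem}\label{partial}
If $V$ is a partial Steiner triple system on $n\ge3$ points, then the conclusion of Theorem~{\rm\ref{main}(i)} holds for each admissible $u\ge4^{n+1}$.
\end{theorem}

\section{Background}

We write $a\circ b$ for the third point of the triple through distinct points $a,b$. The empty set and single points count as subsystems. Maps are composed from left to right.

\subsection{Quoted results}
\begin{itemize}
\item[(Q1)] \cite{DW} If $x,y$ are admissible and $y\ge2x+1$, then some STS of order $y$ has a subsystem of order $x$.
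\item[(Q2)] \cite{Do} For each admissible $x$, some STS of order $x$ has no proper subsystem with more than three points.
\item[(Q3)] \cite{SL} A circulant graph on $\Z_k$ has a $1$-factorization if its connection set contains an element of even order.
\item[(Q4)] \cite{Mc} If $m\ge3$ is odd, then an irreducible subgroup of $GL(m,2)$ generated by transvections is $GL(m,2)$ itself.
\item[(Q5)] (\cite{Kah}; cf.\ \cite{PS}.) Fix $s$. An $s$-uniform hypergraph with $N$ edges (repetitions allowed), in which each vertex is in at most $\Delta$ edges and any two vertices are in $o(\Delta)$ edges, has $(1-o(1))N/\Delta$ pairwise disjoint edges.
\end{itemize}
We need (Q4) only for Theorem~\ref{main}(ii), and (Q5) only for Theorem~\ref{groups}(ii).

\subsection{Moore's construction}\label{Moore}
Let $V$ and $X\subset Y$ be STSs, let $k=|Y-X|$, and let $A=\Z_k$. A \emph{labeling} is a bijection $A\to Y-X$. Choose a labeling $\pi_p$ for each $p\in V$, and put
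$$U=X\cup(V\times A),\qquad Y_p=X\cup(p\times A).$$
The following triples make $U$ an STS of order $|X|+|V|k$:
\begin{itemize}
\item[(M1)] for each $p$, the triples that make the bijection $Y_p\to Y$ fixing $X$ pointwise and sending $(p,a)\mapsto a^{\pi_p}$ an isomorphism;
\item[(M2)] $\{(p_1,a_1),(p_2,a_2),(p_3,a_3)\}$, where $\{p_1,p_2,p_3\}$ is a triple of $V$ and $a_1+a_2+a_3=0$.
\end{itemize}
We identify $V$ with the subsystem $V\times0$. If $g\in\Aut V$ and $\pi_{p^g}=\pi_p$ for all $p$, then $g$ has a \emph{natural extension} in $\Aut U$, which fixes $X$ pointwise and sends $(p,a)\mapsto(p^g,a)$.

\subsection{Traces and conjugates}
Let $X$ be a proper subsystem of an STS $Y$, and let $k=|Y-X|$. Call $W\subseteq Y$ \emph{closed} if $a\circ b\in W$ whenever $a,b\in W$ are distinct and not both in $X$. A \emph{trace} is a set $W-X$ with $W$ closed. Let $\Lambda(Y,X)$ be the group of permutations of $Y$ that preserve $X$ and the set of triples not inside $X$. Subsystems are closed, as is the set of fixed points of any subgroup of $\Lambda(Y,X)$.

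\begin{lemma}\label{traces}\
\begin{itemize}
\item[(i)] If $T\subsetneq T'$ are traces, then $|T'|\ge2|T|$.
\item[(ii)] Each nonidentity element of $\Lambda(Y,X)$ moves at least $k/2$ points of $Y-X$.
\item[(iii)] $|\Lambda(Y,X)|\le k^{1+\log_2k}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Intersections of closed sets are closed, so we may write $T=W-X$ and $T'=W'-X$ with $W\subset W'$ closed. Choose $z\in W'-W$, with $z\in X$ if possible. For $t\in T$ we have $z\circ t\in W'-W$. Also $z\circ t\notin X$: if $z\in X$ this is because $t\notin X$, and otherwise $W'-W$ misses $X$. So $t\mapsto z\circ t$ injects $T$ into $T'-T$.

(ii) Each point of $X$ is $a\circ b$ for some $a,b\in Y-X$, so the group is faithful on $Y-X$. Now apply (i) to the trace of a set of fixed points.

(iii) Choose $a_1,\dots,a_b\in Y-X$, each moved by the pointwise stabilizer of its predecessors, until the pointwise stabilizer is trivial. By (i), the number of points of $Y-X$ fixed by the stabilizer at least doubles at each step. Hence $2^{b-1}\le k$, while $|\Lambda(Y,X)|\le k^b$.
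\end{proof}

\begin{lemma}\label{conjugates}
Let $\Omega$ be a finite set, and suppose that each nonidentity element of $\Gamma\le\Sym\Omega$ moves more than $2r$ points. If $1\ne\lambda\in\Sym\Omega$, then the proportion of $\pi\in\Sym\Omega$ with $\pi^{-1}\lambda\pi\in\Gamma$ is at most $1/r!$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ moves more than $2r$ points. Then some $r$-set $R$ of these points contains no whole cycle of $\lambda$. It suffices to show that each coset $(\Sym R)\pi$ contains at most one of the permutations being counted. Suppose that $\pi$ and $\rho\pi$ are both counted, where $\rho\in\Sym R$. The commutator $\lambda^{-1}\rho^{-1}\lambda\rho$ has a conjugate in $\Gamma$ and moves at most $2r$ points, so it is trivial. The support of $\rho$ is therefore a union of cycles of $\lambda$ inside $R$, and $\rho=1$.
\end{proof}

\subsection{Replacing a subsystem}
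The next lemma is needed only in Section~\ref{groupproof}. It uses the familiar fact that an STS has a generating set of logarithmic size (cf.\ \cite{Mi}). Counting was used to exclude automorphisms of STSs by Babai \cite{Ba}.

\begin{lemma}\label{replace}
Let $X$ be a proper subsystem of order $x\ge43$ in an STS $U$ of order $u$. Assume that either
\begin{itemize}
\item[(a)] $u<3x-6$, or
\item[(b)] $u\le x^2$ and $x$ exceeds a suitable absolute constant.
\end{itemize}
Then the triples inside $X$ can be replaced so that every automorphism of the resulting STS fixes $X$ pointwise.
\end{lemma}

\begin{proof}
Let $X_0$ be an STS on the set $X$ as in (Q2). Its nonidentity automorphisms fix at most three points, and $|\Aut X_0|\le x^3$. For $\pi\in\Sym X$, obtain $U_\pi$ from $U$ by putting $X_0^{\pi^{-1}}$ on $X$. The group $\Lambda=\Lambda(U_\pi,X)$ does not depend on $\pi$.

First consider automorphisms that preserve $X$ and are nontrivial on it. By Lemma~\ref{conjugates} with $r=(x-5)/2$, the proportion of $\pi$ for which $U_\pi$ has one is at most $|\Lambda|/r!$. In case (b) this tends to $0$ as $x\to\infty$, by Lemma~\ref{traces}(iii). In case (a) it is less than $1$. Indeed, let $\ell=\lceil\log_22x\rceil\ge7$, so that $|\Lambda|\le2^{\ell(\ell+1)}$. If $\ell=7$, then $r!\ge19!>2^{56}$. If $\ell\ge8$, then $r\ge2^{\ell-3}-2\ge30$ and $r!>2^{3r}\ge2^{\ell(\ell+1)}$.

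Next suppose that $h\in\Aut U_\pi$ does not preserve $X$. Put $X'=X^{h^{-1}}$, so that $|X\cap X'|\le3$. Choose $z\in X-X'$ and $z'\in X'-X$. Since $X$ and $X'$ are subsystems,
\begin{equation}\label{outside}
z\circ b\notin X\cup X'\ \ (b\in X'-X),\qquad z'\circ b\notin X\cup X'\ \ (b\in X-X').
\end{equation}
Hence $u\ge|X\cup X'|+|X'-X|\ge3x-6$. This finishes case (a).

In case (b) we count the possible $h$, over all $\pi$ at once. Call a pair $\{a,b\}$ \emph{visible} if neither it nor $\{a^h,b^h\}$ lies in $X$. For a visible pair, $a\circ b$ and its image $a^h\circ b^h$ can be found from $a,b,a^h,b^h$ without knowing $\pi$. Start with $(X\cap X')\cup\{z,z'\}$ and close it under products of visible pairs. As long as the resulting set $S$ misses a point $p\notin X\cup X'$, adjoin $p$ and close again.

Each such step at least doubles $|S|$. For, if $a\in S$ then $\{p,a\}$ and $\{a,p\circ a\}$ are both visible, so $p\circ a$ is in the new set and was not in the old one. When the process stops, $S=U$ by (\ref{outside}). Thus $h$ is determined by a list of at most $5+\log_2u$ points and their images, and there are $2^{O(\log^2x)}$ possibilities for $h$.

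Each of these determines the triples of $U_\pi$ inside $X$. If $a,b\in X$ are not both in $X'$, then $a\circ b=(a^h\circ b^h)^{h^{-1}}$; otherwise their triple is $X\cap X'$. So each $h$ occurs for at most $x^3$ permutations $\pi$. Since $2^{O(\log^2x)}x^3/x!\to0$, a suitable $\pi$ exists.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We prove part (i) in a slightly stronger form, which is needed in Section~\ref{partialproof}.

\begin{theorem}\label{colored}
Color the points of an STS $V$ of order $v\ge7$ arbitrarily, and let $G$ be the group of automorphisms of $V$ that preserve each color. For each admissible $u>4v^2-3$, some STS $U$ of order $u$ contains $V$ as an $\Aut U$-invariant subsystem in such a way that restriction is an isomorphism $\Aut U\to G$.
\end{theorem}

Section~\ref{prelim} constructs $U$, and Sections~\ref{finding} and~\ref{AutU} determine its group. Part (ii) of Theorem~\ref{main} is proved in Section~\ref{lower}.

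\subsection{Preliminaries and notation}\label{prelim}

\subsubsection{Existence of $x$ and $k$}

\begin{lemma}\label{numbers}
We can write $u=x+vk$, where $x$ and $x+k$ are admissible, $x\le4v-3$ and $k\ge4v-2$.
\end{lemma}

\begin{proof}
Write $u=x_0+vk_0$ with $0<x_0<2v$ and $k_0$ even, so that $x_0$ is odd. We take $(x,k)$ to be either $(x_0,k_0)$ or $(x_0+2v,k_0-2)$. All congruences below are mod~$6$.

If $v\equiv1$, then $x+k\equiv u$ for both choices. Take the first unless $x_0\equiv5$. In that event $x_0+2v\equiv1$ and $x_0\ne2v-1$, and we take the second.

If $v\equiv3$, then $x\equiv u$ for both choices, and in particular $x_0\ne2v-1$. The two odd values of $x+k$ differ by $2v-2\equiv4$, so one of them is not $\equiv5$.

In each case $x\le4v-3$. Then $vk=u-x>4v^2-4v$, and $k\ge4v-2$ because $k$ is even.
\end{proof}

Thus $k$ is even, $k\ge26$ and $k>x$. By (Q1) there are STSs $X\subset Y$ of orders $x$ and $x+k$. Fix any such pair. Let $A=\Z_k$, and regard $\Gamma=\Lambda(Y,X)$ as a group of permutations of $Y-X$.

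\subsubsection{Labeling}
Let $\Aff A$ be the group of the $k\varphi(k)$ permutations $a\mapsto ca+b$ of $A$. Call a labeling $\pi$ \emph{good} if
\begin{itemize}
\item[(L1)] $B^\pi$ is not a trace for any subgroup $B$ of $A$ with $4\le|B|<k$, and
\item[(L2)] $\pi^{-1}\alpha\pi\notin\Gamma$ whenever $1\ne\alpha\in\Aff A$.
\end{itemize}
Call $\pi$ \emph{equivalent} to each labeling $\alpha\pi\gamma$ with $\alpha\in\Aff A$ and $\gamma\in\Gamma$.

\begin{lemma}\label{labeling}
There are at least $k$ pairwise inequivalent good labelings.
\end{lemma}

\begin{proof}
Choose $\pi$ uniformly at random. Let $B$ be a subgroup of order $d$, where $4\le d\le k/2$. By Lemma~\ref{traces}(i), distinct traces of size $d$ share at most $d/2<d-1$ points. Once $\pi$ is known on $d-1$ elements of $B$, at most one of the $k-d+1>k/2$ choices for the last image makes $B^\pi$ a trace. Since $B$ is determined by its index, there are fewer than $k/4$ such subgroups. So (L1) fails with probability less than $1/2$.

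Let $r=\lceil k/4\rceil-1$. By Lemmas~\ref{traces}(ii) and~\ref{conjugates}, (L2) fails with probability at most $k\varphi(k)/r!$. This is $312/720$ for $k=26$ and $336/720=7/15$ for $k=28$. For $k\ge30$ we have $r\ge7$, and it is at most $8(r+1)^2/r!<7/15$. Hence more than $k!/30$ labelings are good.

By Lemma~\ref{traces}(ii), $\Gamma$ meets the symmetric group on any $k/2-1$ points trivially. An equivalence class therefore has size at most $\frac12k^2\cdot k!/(k/2-1)!$. The number of classes containing a good labeling exceeds $(k/2-1)!/(15k^2)$, which exceeds $k$ for $k\ge26$.
\end{proof}

There are at most $v<k$ colors. Assign inequivalent good labelings to different colors, and let $\pi_p$ be the labeling assigned to the color of $p$. Let $U$ be the resulting STS of order $u$ from Section~\ref{Moore}. Every element of $G$ has a natural extension to $U$.

\subsection{Finding the subsystems $Y_p$}\label{finding}

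\begin{prop}\label{recognize}
If $p\in V$, then $Y_p$ is the only subsystem of $U$ that has order $x+k$ and contains $(p,0)$.
\end{prop}

\begin{proof}
Suppose that $W$ is another one. For $q\in V$ put $W_q=\{a\in A\mid(q,a)\in W\}$. Then $W_q\ne\emptyset$ for some $q\ne p$. For any such $q$, (M2) gives
$$W_{p\circ q}=-(a+W_q)=-(b+W_p)\qquad\text{for all }a\in W_p,\ b\in W_q.$$
In particular $|W_p|=|W_q|=|W_{p\circ q}|$. As $0\in W_p$, it also follows that $W_p$ lies in the subgroup $B=\{a\in A\mid a+W_q=W_q\}$. Since $|B|\le|W_q|=|W_p|$, we have $W_p=B$.

If $B=A$, then $|W|\ge3k>x+k$. So $B$ is a proper subgroup. Moreover $B^{\pi_p}$ is a trace, because $W\cap Y_p$ is a subsystem. By (L1), $|B|\le3$. Now every $W_q$ has at most three elements. Also $|W\cap X|\le2$, since $z\mapsto z\circ(p,0)$ injects $W\cap X$ into $p\times(B-\{0\})$. Thus $|W|\le3v+2<4v-1\le x+k$, a contradiction.
\end{proof}

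\subsection{$\Aut U$}\label{AutU}
The next result completes the proofs of Theorems~\ref{colored} and~\ref{main}(i).

\begin{prop}
Each $h\in\Aut U$ is the natural extension of an element of $G$.
\end{prop}

\begin{proof}
Given $p$, the preimage of $(p,0)$ lies in some $Y_q$, and $Y_q^h=Y_p$ by Proposition~\ref{recognize}. So $h$ permutes the $Y_p$ and preserves their intersection $X$. Write $(p,a)^h=(p^g,f_p(a))$, where $g\in\Sym V$ and $f_p\in\Sym A$.

The triples (M2) are those lying in no $Y_p$, so $h$ permutes them. Hence $g\in\Aut V$, and
$$f_p(a)+f_q(b)+f_{p\circ q}(-a-b)=0\qquad(p\ne q,\ \ a,b\in A).$$
Comparing the pairs $(a+1,0)$ and $(a,1)$ gives $f_p(a+1)-f_p(a)=f_q(1)-f_q(0)$ for all $a$. Thus $f_p\in\Aff A$.

Since $h$ induces an isomorphism $Y_p\to Y_{p^g}$ preserving $X$, we have $\pi_p^{-1}f_p\pi_{p^g}\in\Gamma$. So $\pi_p$ and $\pi_{p^g}$ are equivalent, which means that $p$ and $p^g$ have the same color. Then $g\in G$ and $\pi_p=\pi_{p^g}$, and $f_p=1$ by (L2). Now $h$ agrees with the natural extension of $g$ outside $X$, and hence everywhere by Lemma~\ref{traces}(ii).
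\end{proof}

\begin{rema}
The same proof handles $v=3$ for admissible $u\ge85$, since then $x\le9$ and $k\ge26$. For $v=1$ the conclusion holds for admissible $u\ge15$, by the theorem of Lindner and Rosa \cite{LR} that there are STSs of all these orders with trivial automorphism group.
\end{rema}

\subsection{The order $4v^2-3$}\label{lower}
Let $m\ge37$ be prime, let $v=2^m-1$, and let $G=GL(m,2)$, the automorphism group of $PG(m-1,2)$. Then $G$ is simple, and $v\equiv4v^2-3\equiv1\pmod6$.

\begin{lemma}\label{index}
If $H<G$ is a proper subgroup and $|G:H|\le4v^2$, then $v$ divides $|G:H|$.
\end{lemma}

\begin{proof}
We first find a transvection in $H$, by a linear analogue of Bochert's commutator argument for permutation groups. Any subgroup meeting $H$ trivially has order less than $2^{2m+2}$. Write $\F_2^m=E_1\oplus E_2\oplus E_3$ with dimensions $9$, $m-18$, $9$. Extend linear maps between summands by $0$ on the other summands, so that $1+\Hom(E_i,E_j)$ is a subgroup of $G$ for $i\ne j$.

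Let $L\le E_2$ be maximal subject to $H\cap(1+\Hom(E_1,L))=1$. Then $9\dim L\le2m+1$, so $9\dim(E_2/L)\ge7m-163\ge2m+2$. Hence $1+\beta\in H$ for some nonzero $\beta\in\Hom(E_2,E_3)$ that vanishes on $L$. Choose $w\in E_2$ with $w\beta\ne0$. By the choice of $L$, we have $1+\alpha\in H$ for some $\alpha\in\Hom(E_1,L+\langle w\rangle)$ whose image is not in $L$. Then $\alpha\beta$ has rank $1$ and $\alpha^2=\beta^2=\beta\alpha=0$. So $H$ contains the transvection $\big((1+\alpha)(1+\beta)\big)^2=1+\alpha\beta$.

Let $N\ne1$ be the normal subgroup of $H$ generated by its transvections. If $H$ were irreducible, Clifford's theorem would make $\F_2^m$ a direct sum of irreducible $N$-modules of equal dimension. As $m$ is prime and $GL(1,2)=1$, the group $N$ would be irreducible, contrary to (Q4). So $H$ is reducible.

Identify $\F_2^m$ with $\F_{2^m}$, and let $C\le G$ be its multiplicative group. Each nonidentity element of $C$ generates the field, and so acts irreducibly. It therefore lies in no conjugate of $H$. Thus $C$, of order $v$, is semiregular on the cosets of $H$.
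\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}(ii)}]
Suppose that $G$ acts faithfully on an STS of order $u=4v^2-3$. Its fixed points form a proper subsystem $X$, say of order $x$. By Lemma~\ref{index}, $x=jv-3$ for some $j\ge1$. Since $x$ is admissible and $x\equiv j-3\pmod6$, we have $j\ge4$.

Let $H$ be maximal among the stabilizers of points outside $X$. The fixed points of $H$ form a subsystem properly containing $X$, so at least $x+1$ of them are outside $X$. Each of these has stabilizer exactly $H$. As $1<H<G$ and $G$ is simple, Lemma~\ref{index} applies to $N_G(H)$, and $H$ has at least $v$ conjugates. Therefore
$$u\ge x+v(x+1)\ge4v^2+2v-3,$$
which is false.
\end{proof}

\section{Proof of Theorem~\ref{groups}}\label{groupproof}

The trivial group is covered by \cite{LR}, so let $n=|G|\ge2$.

\subsection{Preliminaries and notation}
Let $\iota$ be the number of involutions in $G$. Let $D$ contain one element of each pair $\{d,d^{-1}\}$ with $d^2\ne1$, and put $\delta=|D|=(n-1-\iota)/2$.

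Let $k\ge6$ be even, and let $K$ be the complete graph on $\Z_k$. The group $G$ acts by left multiplication on $\Omega=G\times\Z_k$, with the \emph{fibers} $G\times i$ as its point-orbits. Its orbits on pairs are the sets
$$E(i,j,d)=\big\{\{(g,i),(gd,j)\}\mid g\in G\big\}=E(j,i,d^{-1}),$$
where $d\ne1$ if $i=j$. Such an orbit is \emph{mixed} if $i\ne j$, and \emph{pure} if $i=j$ and $d^2\ne1$. There are $n$ mixed orbits over each edge of $K$, and $\delta$ pure orbits in each fiber. A \emph{base triple} is a $3$-subset of $\Omega$ whose pairs lie in three different orbits, each mixed or pure. Since $G$ is regular on each of these orbits, the translates of a base triple cover each of their pairs exactly once.

A \emph{factor} is a $G$-invariant perfect matching of $\Omega$. Each involution $d$ gives a factor $\bigcup_iE(i,i,d)$. If $F$ is a $1$-factor of $K$, then choosing one mixed orbit over each edge of $F$ gives a factor, called a \emph{lift} of $F$. The $1$-factor $J$ consisting of the edges $\{i,i+k/2\}$ has the lifts
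$$J_g=\bigcup_{0\le i<k/2}E(i,i+k/2,g)\qquad(g\in G).$$
Call a $1$-factorization of $K$ \emph{standard} if the vertices can be renamed by $\Z_{k-1}\cup\{\infty\}$ so that its members are
$$F_a=\big\{\{\infty,a\}\big\}\cup\big\{\{b,2a-b\}\mid b\in\Z_{k-1},\ b\ne a\big\}\qquad(a\in\Z_{k-1}).$$

\begin{defi}
An \emph{$x$-decomposition} is a partition of the pairs of $\Omega$ into $x$ factors and a $G$-invariant set of triples, such that
\begin{itemize}
\item[(D1)] the factors include $J_g$ for all $g$ in a generating set of $G$ containing $1$, and
\item[(D2)] they include a lift of each member of a standard $1$-factorization of $K$.
\end{itemize}
\end{defi}

\begin{prop}\label{decomposition}
Suppose that there is an $x$-decomposition, where $x\ge43$ is admissible, and that $x$ and $u=x+kn$ satisfy {\rm(a)} or {\rm(b)} of Lemma~{\rm\ref{replace}}. Then some STS $U$ of order $u$ has $\Aut U\cong G$.
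\end{prop}

\begin{proof}
Put an STS on the set $X$ of factors. Its triples, those of the decomposition, and all $\{z,a,b\}$ with $\{a,b\}\in z\in X$ make $U=X\cup\Omega$ an STS. By Lemma~\ref{replace} we may choose the STS on $X$ so that $\Aut U$ fixes $X$ pointwise. Clearly $G\le\Aut U$.

Let $h\in\Aut U$, so that $h$ preserves each factor. The union of the factors in (D1) is a bipartite graph, and the two sides of each component are fibers $G\times i$ and $G\times(i+k/2)$. So $h$ permutes the fibers. The induced permutation $\sigma$ of the vertices of $K$ preserves each $F_a$ in (D2).

If $\sigma$ moves $\infty$, we may translate the names so that $\infty^\sigma=0$. Then $F_0$ and $F_2$ show that $0^\sigma=\infty$ and $2^\sigma=4$. As $\{0,2\}\in F_1$, we obtain $\{\infty,4\}\in F_1$, which is false since $k\ge6$. So $\sigma$ fixes $\infty$, and hence fixes its partner $a$ in each $F_a$. That is, $\sigma=1$.

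After multiplying by an element of $G$, we may now assume that $h$ fixes a point of $\Omega$. The union of all the factors is connected, by (D1) and (D2), so $h=1$.
\end{proof}

Base triples will be supplied by the following lemma. Its first part is a weak form of Koksma's bound \cite{Ko} for partial transversals of Latin squares.

\begin{lemma}\label{greedy}
Let $t=\lceil(2n-1)/3\rceil$, so that $t\le n-1$.
\begin{itemize}
\item[(i)] There are $a_j,b_j\in G$ $(1\le j\le t)$ such that none of the three lists $(a_j)$, $(b_j)$, $(a_jb_j)$ has a repetition.
\item[(ii)] If $D'\subseteq D$ and $|D'|\le\lceil n/4\rceil$, then there are $c_d\in G$ $(d\in D')$ such that the sets $\{c_d,c_dd\}$ are pairwise disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose as many cells as possible, say $n-m$, with distinct rows, columns and entries in the multiplication table of $G$. We may assume that $m\ge2$. Let $c\ne c'$ be unused entries. The occurrences of $c$ in unused rows lie in the columns of $m$ chosen cells, and those of $c'$ in unused columns lie in the rows of $m$ chosen cells. A cell arising in both ways could be traded for two cells. So $n-m\ge2m$, and $n-m\ge2n/3$.

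(ii) Choose the $c_d$ in turn. Each earlier choice excludes at most four values.
\end{proof}

\subsection{Orders $u\ge56|G|$}
We now prove Theorem~\ref{groups}(i). Let $u\ge56n$ be admissible.

\subsubsection{Existence of $k$ and $x$}
Fix an even residue class mod $6$ as follows: the class of $0$ if $3\mid n$, and otherwise the one whose members $k$ satisfy $2kn\equiv u+1\pmod6$. Let $k$ be its least member with $2kn\ge u+1+6\delta$. Then $k\ge30$, and
$$2kn-u-1-6\delta=6s+2s_0,\qquad0\le s\le2n-1,\quad0\le s_0\le2,$$
where $s_0=0$ unless $3\mid n$. Put
\begin{equation}\label{x}
x=u-kn=kn-1-2(3\delta+3s+s_0).
\end{equation}
Then $x\ge(k-15)n+4$, so that $3x-u=2x-kn\ge8$. If $3\mid n$ then $x\equiv u\pmod6$, and otherwise $x$ is odd and $2x+1\equiv u\pmod6$. In both cases $x$ is admissible. As $3x\ge u+8\ge120$, we have $x\ge43$. By Proposition~\ref{decomposition}, it remains to find an $x$-decomposition.

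\subsubsection{Triples}
Choose $e\in\{10,12\}$ with $3e\ne k$. Split $D$ into sets $D_4,D_e$ of size at most $\lceil\delta/2\rceil\le\lceil n/4\rceil$, and apply Lemma~\ref{greedy}(ii) to each. Write $s=s_1+s_2+s_3$ with $0\le s_\ell\le t$. Take all translates of these base triples:
\begin{itemize}
\item[(T1)] $\{(1,i),(c_d,i+\ell),(c_dd,i+\ell)\}$ for $i\in\Z_k$, $\ell\in\{4,e\}$ and $d\in D_\ell$;
\item[(T2)] $\{(1,i),(a_j,i+\ell),(a_jb_j,i+\ell')\}$ for $i\in\Z_k$, $(\ell,\ell')\in\{(1,6),(2,9),(3,11)\}$ and $1\le j\le s_\ell$;
\item[(T3)] $\{(1,i),(a_j,i+k/3),(a_jb_j,i+2k/3)\}$ for $0\le i<k/3$ and $1\le j\le s_0$.
\end{itemize}
Type (T3) occurs only if $3\mid n$, in which case $6\mid k$ and $s_0\le2\le t$.

Say that the edge $\{i,i+\ell\}$ of $K$ has \emph{length} $\ell$, where $1\le\ell\le k/2$. The lengths that occur above are
$$4,\,e;\qquad1,5,6;\qquad2,7,9;\qquad3,8,11;\qquad k/3.$$
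They are distinct, and none is $13$ or $k/2$. By Lemma~\ref{greedy}, no pair is covered twice. Type (T1) covers every pure orbit. Each point of $\Omega$ is in $3\delta+3s+s_0$ triples, so it is in exactly $x$ uncovered pairs by (\ref{x}).

\subsubsection{Factors}
The number of uncovered mixed orbits over an edge of $K$ depends only on its length. It is positive, since $t<n$ and $2\lceil\delta/2\rceil\le(n+1)/2<n$. It equals $n$ for the lengths $13$ and $k/2$.

For $1\le j\le n$, let $K_j$ be the circulant graph formed by the edges with at least $j$ uncovered orbits. Then $K_1=K$, and we give it a standard $1$-factorization containing $J$. Since $13$ has even order in $\Z_k$, (Q3) applies to $K_j-J$. So every other $K_j$ also has a $1$-factorization containing $J$.

Lift all these $1$-factors so that each uncovered mixed orbit is used once, with the $n$ copies of $J$ lifting to the $J_g$. Add the $\iota$ factors given by involutions. All pairs are now covered exactly once, so we have an $x$-decomposition. \qed

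\subsection{Groups with few involutions}
For Theorem~\ref{groups}(ii) we first solve the decomposition problem approximately. We then correct the error using an integer relaxation, in the spirit of Wilson's signed designs \cite{Wi}.

Let $\chi_\tau$ and $\chi_F$ be the characteristic functions of the edge sets of a triangle $\tau$ and a $1$-factor $F$ of $K$. Let $\mathcal L$ be the lattice of pairs $(\mu,m)$, where $\mu$ is an integer-valued function on the edges of $K$ and $m\in\Z$, such that
\begin{equation}\label{congruences}
\sum_{e\ni i}\mu(e)\equiv m\pmod2\ \text{ for all }i,\qquad\sum_e\mu(e)\equiv mk/2\pmod3.
\end{equation}

\begin{lemma}\label{lattice}
The pairs $(\chi_\tau,0)$ and $(\chi_F,1)$ generate $\mathcal L$.
\end{lemma}

\begin{proof}
They lie in $\mathcal L$. Given $(\mu,m)\in\mathcal L$, subtract a multiple of some $(\chi_F,1)$ to make $m=0$. The half-degrees $\frac12\sum_{e\ni i}\mu(e)$ then form an integer vector whose sum is divisible by $3$. Such a vector is an integer combination of characteristic vectors of $3$-sets, so we can use triangles to make all degrees $0$.

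For distinct vertices $a,b,c,d$, the signed sum of edges $ab+cd-ac-bd$ is a difference of two $1$-factors. Use $ab+01-a0-b1$ to clear each edge $ab$ with $2\le a<b<k$. Then use $1b+02-0b-12$ to clear each edge $1b$ with $3\le b<k$. All degrees are still $0$. So $\mu$ vanishes on the edges $0b$ with $b\ge3$, and then also on the triangle $012$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{groups}(ii)}]
We may assume that $\varepsilon<1/2$. If no $\eta$ exists, there is a sequence of counterexamples $(G,u)$ with $n\to\infty$ and $\iota=o(n)$. By part (i), $(6+\varepsilon)n\le u<56n$.

Choose $k$ and $x=u-kn$ as follows. If $u\le21n/2$, take $k=6$. If $21n/2<u\le13n$, take $k\in\{8,10\}$ so that $x$ is admissible. (Both choices work if $3\mid n$, and otherwise the two odd values of $x$ differ mod $3$.) If $u>13n$, take the multiple $k\ge12$ of $6$ for which $n<x\le7n$. In all cases $x$ is admissible, $k<56$, and
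\begin{equation}\label{range}
\varepsilon n\le x\le(k-\tfrac32)n.
\end{equation}
Pass to a subsequence on which $k$ is constant. By Proposition~\ref{decomposition}, we obtain a contradiction by finding an $x$-decomposition for large $n$.

\smallskip\noindent\emph{Step 1: initial factors and triples.}
Choose a generating set $R$ of $G$ with $1\in R$ and $|R|\le1+\log_2n$. Take the factors $J_g$ $(g\in R)$ and the $\iota$ factors given by involutions. We still need $x'=x-\iota-|R|$ factors.

Let $Q=\frac k2(kn-1-x)$, and let $q\in\{0,1,2\}$ be its residue mod $3$. Since $u$ and $x$ are admissible, $3$ divides $(u-x)(u-2x-1)=2nQ$. So if $q\ne0$, then $G$ has an element $c$ of order $3$. In that case, for $q$ values of $i$ take the triples $g\langle c\rangle\times i$ $(g\in G)$. They cover the single pure orbit $E(i,i,c)$.

\smallskip\noindent\emph{Step 2: the remaining pure orbits.}
For each fiber form a $3$-uniform hypergraph. Its vertices are the pure orbits in the fiber, and its edges correspond to the orbits of base triples in the fiber. Degrees are at most $n$, and two vertices lie in at most four edges. A $3$-subset of the fiber that is not a base triple either contains a pair interchanged by an involution, or has the form $\{gd^{-1},g,gd\}\times i$. There are at most $(\iota+1)n^2=o(n^3)$ of these, so the hypergraph has $(1-o(1))n^2/6$ edges.

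By (Q5), disjoint edges cover all but $o(n)$ of the $\delta\le n/2$ vertices. Take the corresponding triples, omitting any edge that conflicts with Step~1. By Lemma~\ref{greedy}(ii), the $o(n)$ pure orbits left in $G\times i$ can be covered using base triples $\{(1,i-1),(c_d,i),(c_dd,i)\}$. These involve only edges of $K$ of length $1$, so they do not conflict with the $J_g$.

All uncovered pairs are now in mixed orbits. Let $\mu(e)=n-o(n)$ be the number of uncovered orbits over the edge $e$. We claim that $(\mu,x')\in\mathcal L$. The number $\sum_{e\ni i}\mu(e)$ of uncovered pairs through a point of $G\times i$ has the parity of $kn-1-\iota-|R|$, which is that of $x'$. There are $\frac k2(kn-1-\iota)$ mixed or pure orbits in all. If Step~2 used $b$ base triples, it follows that $\sum_e\mu(e)-x'k/2=Q-q-3b$. This proves (\ref{congruences}).

\smallskip\noindent\emph{Step 3: a supply of further base triples.}
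Over each triangle $\tau$ of $K$ there are $n^2$ orbits of base triples with one point in each of the three fibers. Give each $\tau$ its own set of $w=\lfloor n/(k-2)\rfloor$ tokens. Form a $4$-uniform hypergraph whose vertices are all the mixed orbits and all the tokens. For each orbit of base triples over $\tau$ and each token of $\tau$, take an edge consisting of the three mixed orbits involved and that token.

There are $\binom k3n^2w$ edges. A token has degree $n^2$, and a mixed orbit has degree $(k-2)nw\le n^2$. Two vertices lie in at most $n$ edges. By (Q5), disjoint edges cover all but $o(n)$ tokens. Discard the $o(n)$ of these edges that involve an orbit used in Steps 1 and~2. For each $\tau$ we are left with a supply of $n/(k-2)-o(n)$ base triples, and all the orbits involved are distinct and uncovered.

\smallskip\noindent\emph{Step 4: exact numbers.}
Let $f$ be the number of $1$-factors of $K$, and put
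$$t^*=\frac1{k-2}\Big(n-\frac x{k-1}\Big),\qquad m^*=\frac xf.$$
Each edge of $K$ is in $k-2$ triangles and in $f/(k-1)$ of the $1$-factors. Hence
$$(\mu,x')-\lfloor t^*\rfloor\sum_\tau(\chi_\tau,0)-\lfloor m^*\rfloor\sum_F(\chi_F,1)$$
is a vector of $\mathcal L$ with entries $o(n)$. Its coordinates in a fixed basis of $\mathcal L$ are also $o(n)$. Applying Lemma~\ref{lattice} to the basis vectors, we obtain integers $t_\tau=t^*+o(n)$ and $m_F=m^*+o(n)$ such that
$$\mu=\sum_\tau t_\tau\chi_\tau+\sum_Fm_F\chi_F,\qquad\sum_Fm_F=x'.$$
By (\ref{range}), for large $n$ all these integers are positive, and $t_\tau$ does not exceed the supply over $\tau$.

Use $t_\tau$ base triples from each supply. Exactly $\sum_{F\ni e}m_F$ orbits remain over each edge $e$, and they can be assembled into $m_F$ lifts of each $F$. There are now $x$ factors in all. Step~1 gives (D1), and (D2) holds because every $m_F$ is positive.
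\end{proof}

\subsection{Completion of proof}
It remains to prove Theorem~\ref{groups}(iii). Suppose that an STS of order $6p-3$ has an automorphism of prime order $p\equiv1\pmod6$. Its fixed points form a proper subsystem of order $x=jp-3$ with $j\ge1$. As in Section~\ref{lower}, admissibility forces $j\ge4$. Then $6p-3\ge2x+1\ge8p-5$, which is false. \qed

\section{Partial Steiner triple systems}\label{partialproof}

\subsection{Theorem~\ref{partial}}
We use Cameron's embedding \cite{Ca}. Colors take the place of the auxiliary configurations attached to $V$ in \cite{DK}.

Regard the nonempty subsets of $V$ as the points of $PG(n-1,2)$, with lines $\{w,w',w\mathbin\triangle w'\}$. Write $a$ for $\{a\}$ and $ab$ for $\{a,b\}$. For each triple $\{a,b,c\}$ of $V$, trade the four lines in the first row below for the four triples in the second:
$$\begin{array}{llll}
\{ab,ac,bc\}&\{a,b,ab\}&\{a,c,ac\}&\{b,c,bc\}\\[2pt]
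\{a,b,c\}&\{a,ab,ac\}&\{b,ab,bc\}&\{c,ac,bc\}.
\end{array}$$
The two rows cover the same pairs, and different triples of $V$ involve different lines. So we obtain an STS $S$ of order $2^n-1\ge7$. It has $V$ as a subsystem, and $\Aut V$ acts on it. Color each point of $S$ by its size as a subset of $V$, and let $G$ be the group of automorphisms of $S$ that preserve each color.

Restriction maps $G$ onto $\Aut V$. An element of the kernel fixes all singletons, and also the unique subset of size $n$. If $|w|\ge3$ and $a\in w$, then $\{w,a,w-a\}$ is a triple of $S$. By downward induction on size, the element fixes every subset. So $G\to\Aut V$ is an isomorphism. Since $4^{n+1}>4|S|^2-3$, Theorem~\ref{colored} applied to $S$ proves Theorem~\ref{partial}. \qed

\subsection{A corollary}
Doyen and Kantor \cite{DK} also realize the stabilizer of a subsystem as a full automorphism group. This can be done for any subset, with no increase in our bounds.

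\begin{coro}
Let $V$ and $u$ be as in Theorem~{\rm\ref{main}(i)} or Theorem~{\rm\ref{partial}}, and let $V_1$ be any set of points of $V$. Then some STS $U$ of order $u$ contains $V$ as an $\Aut U$-invariant subsystem in such a way that restriction is an isomorphism from $\Aut U$ onto the set-stabilizer of $V_1$ in $\Aut V$.
\end{coro}

\begin{proof}
Start with the constant coloring of $V$ in the first case, and with the above coloring of $S$ in the second. Give the points of $V_1$ a new color, and apply Theorem~\ref{colored}.
\end{proof}

\end{document}
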